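\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{\bf Closed Formulae and Vanishing Theorems for\\ Holomorphic Couplings in Heterotic String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We derive closed formulae for the holomorphic Yukawa couplings of heterotic line bundle models on complete intersection Calabi-Yau manifolds, valid at any co-dimension and for matter fields of any type. The co-boundary equations are solved in general and the ambient space integral is carried out, which leaves a finite expression in divided differences of the defining polynomials. The result extends to arbitrary holomorphic bundles presented by resolutions. We also prove a vanishing theorem for superpotential couplings of any order between fields of any type. An exact quartic coupling, with poles on cohomology jumping loci, shows that its bound is attained. As an application, we obtain the singlet-Higgs-lepton coupling of a standard model on the tetra-quadric for all values of the complex structure moduli.
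\end{abstract}

\tableofcontents

\section{Introduction}

Compactifications of the heterotic string on Calabi-Yau manifolds~\cite{CHSW} with sums of line bundles provide many models with the spectrum of the MSSM~\cite{AGLP}. With numerical metrics it has become possible to compute fermion masses in some of them~\cite{CFHLO,CRT,CR}. The zeros and ranks of the mass matrices are, however, decided by the superpotential alone, and one would like to know it as an explicit function of the complex structure. This is the problem addressed in the present paper.

For the standard embedding the holomorphic Yukawa couplings have long been understood~\cite{Strominger,Candelas}, and an algebraic method for other bundles was given in Ref.~\cite{AGGHL}. Blesneag, Buchbinder, Candelas and Lukas~\cite{BBCL} treated line bundles on hypersurfaces by lifting the bundle-valued forms to the ambient space $\cA$. They call a field type 1 or type 2 according to whether it descends from an ambient $(0,1)$-form or $(0,2)$-form. They showed that couplings of type $(1,1,1)$ vanish and found a closed rule for type $(1,1,2)$ on the tetra-quadric. The other cases require the solution of a co-boundary equation, which they obtained in examples and left open in general. Ref.~\cite{BBL} extended the approach to complete intersections (Cicys), where higher types $\tau$ occur, and proved that a coupling vanishes if $\tau_1+\tau_2+\tau_3<\dim\cA$. Further vanishing theorems for cubic couplings appear in Ref.~\cite{AGLMS}. The strongest computational method at present is due to Chervonyi, Ruehle and Tomasev~\cite{CRT,CR}. It constructs the forms by homological perturbation theory, applying Fubini-Study Green's operators repeatedly, and has produced exact couplings at co-dimensions five and six.

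Less is known beyond cubic order. Quartic couplings of one model were computed in Ref.~\cite{CR}. Gray~\cite{Gray} proved that type 1 fields are unobstructed to all orders if certain second cohomologies on $\cA$ vanish, and asked for corresponding results for fields of higher type.

We obtain two main results. The first is a closed formula for Yukawa couplings of all types. Eqs.~\eqref{deltaprime} and \eqref{master} remove one projective factor from $\cA$, and using them once per factor gives the coupling. They involve neither Green's operators nor anti-holomorphic variables, and they hold for any complex of line bundle sums, so they are not tied to Abelian bundles or to Cicys. For a class of fields which includes all those of types 1 and 2, the steps combine into the single formula~\eqref{oneline}. The second result answers Gray's question for line bundle models. At co-dimension $k$, and for a suitable choice of fields, a coupling of $N$ fields vanishes if
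\begin{equation}
\sum_{i=1}^N(\tau_i-1)+(N-3)\,\ell<k\,, \label{introvan}
\end{equation}
where the integer $\ell$ is read off from the Koszul sequences of the intermediate channels.

Several of our tools are borrowed. The form $B$ below is the Cauchy-Fantappi\`e kernel, and the matrix $U$ is a Hefer morphism in the sense of Andersson~\cite{And1}. Both have been used to solve $\db$-equations on projective varieties~\cite{HP,And2}. Bezoutians are known to describe higher Koszul differentials in the theory of resultants~\cite{DE}. Our treatment of products was guided by the difference-derivative formulae for Landau-Ginzburg orbifolds in Ref.~\cite{Shk}, and parameter integrals for products of such kernels also occur in holomorphic field theory~\cite{BGKWY}. To our knowledge, the resulting formulae for the couplings and the bound~\eqref{introvan} for $N>3$ are new.

The paper is organised as follows. Section~\ref{sec:amb} reviews the lift to the ambient space. In Section~\ref{sec:forms} we construct the required forms on $\PP^n$ and integrate their products. The Yukawa couplings are derived in Section~\ref{sec:yuk} and higher orders are discussed in Section~\ref{sec:higher}. Section~\ref{sec:sm} applies the results to a quasi-realistic model, and Section~\ref{sec:con} contains our conclusions. A technical point about field redefinitions is proved in Appendix~\ref{app}.

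\section{Yukawa couplings as ambient space integrals}\label{sec:amb}

\subsection{Line bundle models on complete intersections}

Let $X$ be a smooth Calabi-Yau three-fold, defined by $p_1=\dots=p_k=0$ in
\begin{equation}
\cA=\PP^{n_1}\times\dots\times\PP^{n_m}\,,\qquad \sum_r n_r=k+3\,.
\end{equation}
Each $p_a$ is a section of a line bundle $\cN_a$, and $\bigotimes_a\cN_a^*$ is the canonical bundle $K_\cA$. The holomorphic three-form $\Omega$ is the residue of $\mu/(p_1\cdots p_k)$, where $\mu$ is the product over all factors of $\frac{1}{n!}\epsilon_{\alpha_0\dots\alpha_n}x^{\alpha_0}dx^{\alpha_1}\cdots dx^{\alpha_n}$.

The gauge bundle $V=\bigoplus_bL_b$ is the restriction of a line bundle sum on $\cA$ with trivial determinant. Matter fields are classes $\nu\in H^1(X,K)$, where $K=\cK|_X$ is a product of the $L_b$ and their duals. If $\cK_1\otimes\cK_2\otimes\cK_3$ is trivial, three such fields have the Yukawa coupling
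\begin{equation}
\lambda=\int_X\Omega\wedge\nu_1\wedge\nu_2\wedge\nu_3\,. \label{yuk}
\end{equation}

The lifts of Refs.~\cite{BBCL,BBL} are conveniently collected in the Koszul-Dolbeault complex $\cC(K)$, as in Ref.~\cite{CRT}. Introduce odd variables $\theta_1,\dots,\theta_k$ of degree $-1$, and write $\theta_S=\prod_{a\in S}\theta_a$. The elements and the differential of $\cC(K)$ are
\begin{equation}
\psi=\sum_S\psi_S\,\theta_S\,,\qquad D=\db+\delta\,,\qquad \delta=\sum_ap_a\frac{\partial}{\partial\theta_a}\,, \label{koszul}
\end{equation}
where $\psi_S$ is a $(0,q)$-form on $\cA$ with values in $\cK\otimes\bigotimes_{a\in S}\cN_a^*$. Throughout the paper all odd objects anti-commute, including forms of odd degree. The restriction $\rho(\psi)=\psi_\emptyset|_X$ respects products, and it is an isomorphism on cohomology because the Koszul sequence is exact. For $k=1$ and $\psi=\hat\nu-\hat\omega\theta$, the condition $D\psi=0$ contains the co-boundary equation $\db\hat\nu=p\hat\omega$.

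The {\it type} of $\nu$ is the smallest $\tau$ for which $\nu$ has a closed lift with at most $\tau-1$ variables $\theta$ in each term. Ordering by the number of $\theta$'s gives the Koszul spectral sequence. Its first page consists of ambient space cohomologies, and its differential $d_r$ removes $r$ of the $\theta$'s.

For $\psi\in\cC(\cO_X)$ let $T(\psi)$ be the coefficient of $\theta_1\cdots\theta_k$, a form with values in $K_\cA$. If $\psi$ is closed and of degree three, inserting the currents $\db(1/p_a)$ and integrating by parts gives~\cite{BBL}
\begin{equation}
\int_X\Omega\wedge\rho(\psi)=\pm\frac{1}{(2\pi i)^k}\int_\cA\mu\wedge T(\psi)\,. \label{residue}
\end{equation}
We write $\oint$ for $\pm(2\pi i)^{-\dim\cA}\int_\cA\mu\wedge$, with a sign fixed in Section~\ref{sec:gen}. Then
\begin{equation}
\lambda=\pm(2\pi i)^3\Lambda\,,\qquad \Lambda=\oint T(\psi_1\psi_2\psi_3)\,. \label{Lambda}
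\end{equation}
The sign is common to all couplings and can be absorbed into $\Omega$.

\subsection{General complexes}\label{sec:complexes}

Our method requires a slightly wider setting. Let $\cE$ be a finite complex of line bundle sums on $\cA$. We attach to each summand a basis vector $e$, with degree $|e|$ given by its position in the complex. The differential $\delta$ is then an odd matrix of polynomials with $\delta^2=0$. By the cohomology of $\cE$ we mean that of $\db+\delta$ on $\cE$-valued forms. Given three such complexes and a polynomial map
\begin{equation}
T:\cE_1\otimes\cE_2\otimes\cE_3\to K_\cA\,,\qquad T\circ\delta=0\,, \label{triple}
\end{equation}
of definite degree, we define $\Lambda=\oint T(\psi_1\otimes\psi_2\otimes\psi_3)$. All coefficients are moved to the left of the basis vectors before $T$ is applied. Line bundle models correspond to $e=\theta_S$.

In fact, every Yukawa coupling between holomorphic bundles $V_i$ on a smooth Calabi-Yau three-fold $X\subset\cA$ is of this form. To see this, describe each $V_i$ by a finitely generated graded module, truncated at large multi-degree. Its minimal free resolution is finite and gives a complex $\cE_i$ of very negative line bundles. By Serre duality, $\int_X\Omega\wedge$ is an element of ${\rm Ext}^k(\cO_X,K_\cA)$. Composing with the contraction $V_1\otimes V_2\otimes V_3\to\cO_X$ yields a cohomology class of the complex $(\cE_1\otimes\cE_2\otimes\cE_3)^*\otimes K_\cA$. The terms of this complex have no higher cohomology, so the class has a polynomial representative $T$.

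\section{Bundle-valued forms on projective space}\label{sec:forms}

In this section we single out one factor and write $\cA=\PP^n\times Y$. The homogeneous coordinates of $\PP^n$ are $x^\alpha$, and those of $Y$ are spectators.

\subsection{A generating function for harmonic forms}\label{sec:gen}

Set $\sigma=\sum_\alpha|x^\alpha|^2$ and $\eta_\alpha=\bar x^\alpha/\sigma$. The $\eta_\alpha$ are smooth sections of $\cO(-1)$ with $\eta\cdot x=1$. We introduce $n+1$ even variables $w^\alpha$, as many odd variables $\xi^\alpha$, and the operator
\begin{equation}
\gamma=(x-w)\cdot\frac{\partial}{\partial\xi}\,,\qquad (\db+\gamma)^2=0\,.
\end{equation}
Our basic object is the following power series in $w$ and $\xi$:
\begin{equation}
B(w,\xi)=\frac{\eta\cdot\xi}{c(w,\xi)}\,,\qquad c(w,\xi)=1-\eta\cdot w+\db\eta\cdot\xi\,.
\end{equation}
Since $c=(\db+\gamma)(\eta\cdot\xi)$, it satisfies
\begin{equation}
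(\db+\gamma)B=1\,. \label{DB}
\end{equation}

For any expression $F$ we define the bracket $[F]$ by $F=[F]\,\xi^0\cdots\xi^n+\dots$, where the dots have lower order in $\xi$. The bracket commutes with $\db$ and $\delta$, and $[\gamma F]=0$. Expanding $B$ shows that its $(0,n)$-form part is $[B]\,\xi^0\cdots\xi^n$, with
\begin{equation}
[B]=\frac{\Theta}{(1-\eta\cdot w)^{n+1}}\,,\qquad \Theta=\pm\, n!\,\frac{\bar\mu}{\sigma^{n+1}}\,.
\end{equation}
The first equation defines $\Theta$, and the sign is positive for $n=1$. A homogeneous polynomial $P$ of degree $l$ defines a functional $\omega=P(\partial_w)|_{w=0}$, which we also say has degree $l$, and
\begin{equation}
\omega[B]=\frac{(n+l)!}{n!}\,P(\eta)\,\Theta\,. \label{harm}
\end{equation}
These are the harmonic forms~\cite{BBCL,BBL} which span $H^n(\PP^n,\cO(-n-1-l))$.

We normalise the integral over $\PP^n$ by $\oint\Theta=1$, and the integral over $\cA$ by $\oint\Theta_m\cdots\Theta_1=1$. This agrees with Section~\ref{sec:amb}, since $\int\mu\wedge\Theta=\pm(2\pi i)^n$. Forms of lower degree integrate to zero. By unitary invariance, $\oint g\,\Theta$ is the average of $g$ over the unit sphere. For multi-indices $I,J$ the average of $x^I\bar x^J$ is $\delta_{IJ}\,n!\,I!/(n+|I|)!$. Hence every polynomial $f$ obeys
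\begin{equation}
\oint f(x)\,B(w,\xi)=f(w)\,\xi^0\cdots\xi^n\,. \label{repro}
\end{equation}

\subsection{Solving the co-boundary equations}

Let $\cE$ be a complex as in Section~\ref{sec:complexes}, with differential $\delta(x)$. On the segment $x_s=w+s(x-w)$ define the even matrices $A_s=\xi^\alpha(\partial_\alpha\delta)(x_s)$. Let $U_s$ solve $dU_s/ds=-A_sU_s$ with $U_0=1$. Its value at $s=1$ is the polynomial matrix
\begin{equation}
U=\sum_{j=0}^{n+1}(-1)^j\int_{1\geq s_1\geq\dots\geq s_j\geq0}d^js\;A_{s_1}\cdots A_{s_j}\,. \label{U}
\end{equation}
The commutator of $\gamma$ with $A_s$ equals $d\delta(x_s)/ds$. The commutator of $\delta(x_s)$ with $A_s$ equals $-\xi^\alpha\partial_\alpha(\delta^2)=0$. It follows that $U_s^{-1}(\gamma+\delta(x_s))U_s$ does not depend on $s$, so
\begin{equation}
(\gamma+\delta(x))\,U=U\,(\gamma+\delta(w))\,. \label{inter}
\end{equation}

We now define a line bundle sum $\cE'$ on $Y$. Consider a summand of $\cE$ with basis vector $e$ and degree $d$ along $\PP^n$. If $d\geq0$, it contributes the elements $fe$, of degree $|e|$, where $f$ is a polynomial of degree $d$ in $x$. If $d\leq-n-1$, it contributes the elements $\omega e$, of degree $|e|+n$, where $\omega$ is a functional of degree $-d-n-1$. Otherwise it contributes nothing. The degrees along $Y$ are unchanged. To these elements we assign the $\cE$-valued forms
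\begin{equation}
\iota(fe)=fe\,,\qquad \iota(\omega e)=\omega[B\,Ue]\,, \label{iota}
\end{equation}
and we let $\iota$ commute with left multiplication by forms on $Y$. Eqs.~\eqref{DB} and \eqref{inter} give
\begin{equation}
(\db+\delta)\,\omega[BUe]=\omega\big[(\db+\gamma+\delta(x))BUe\big]=\omega[Ue]-\omega[BU\delta(w)e]\,.
\end{equation}
This means that $(\db+\delta)\,\iota=\iota\,(\db+\delta')$, where
\begin{equation}
\delta'(fe)=f\,\delta(x)e\,,\qquad \delta'(\omega e)=\omega[Ue]-\omega\,\delta(w)e\,. \label{deltaprime}
\end{equation}
In the last term an entry $g(w)$ of $\delta(w)$ turns $\omega$ into the functional $g\omega:F\mapsto\omega(gF)$.

The matrices $\delta$, $\delta'$ and $U-1$ all raise $|e|$. At leading order in the filtration by $|e|$, the map $\iota$ therefore multiplies by the polynomials $f$ or, up to sign, by the harmonic forms~\eqref{harm}. In particular it is injective, so $\delta'^2=0$. By the Bott and K\"unneth formulae it is an isomorphism on cohomology at leading order. The filtration is finite, so $\iota$ itself is an isomorphism on cohomology. Hence, Eq.~\eqref{iota} solves all co-boundary equations along $\PP^n$, and every class is obtained in this way.

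For the Koszul differential~\eqref{koszul} the $A_s$ commute, and $U$ reduces to the substitution
\begin{equation}
\theta_a\to\theta_a-\Xi_a\,,\qquad \Xi_a=\xi\cdot\nabla p_a(x,w)\,,\qquad \nabla_\alpha p(x,w)=\int_0^1ds\,(\partial_\alpha p)(x_s)\,. \label{Xi}
\end{equation}
Here $\nabla p$ is a divided difference, in the sense that $(x-w)\cdot\nabla p=p(x)-p(w)$.\\[2mm]
{\bf Example 1:} On $\PP^1$, the equation $p\,\omega[B]+\db\varphi=(p\omega)[B]$ is solved, for all degrees, by
\begin{equation}
\varphi=\omega[B\,\Xi]=\omega\left(\frac{\eta_0\nabla_1p-\eta_1\nabla_0p}{1-\eta\cdot w}\right).
\end{equation}
This is the closed solution which is missing in Section 3.2 of Ref.~\cite{BBCL}. Take $p=f_0+f_1z$ and $\omega[B]=P(\bar z)\,d\bar z/(1+|z|^2)^4$, in the affine coordinate $z$. Then $\varphi=\frac13(f_1-f_0\bar z)P(\bar z)/(1+|z|^2)^3$, which agrees with the first example given there.\\[2mm]
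{\bf Example 2:} For $e=\theta_1\cdots\theta_{n+1}$ we have $\omega[Ue]=(-1)^{n+1}\omega(\det\nabla_\alpha p_a)$. This recovers the description of the differential $d_{n+1}$ by a Bezoutian.

\subsection{Products of forms and their integrals}

Take $j$ sets of variables $(w_i,\xi_i)$ and write $B_i=B(w_i,\xi_i)$. For $t$ in the simplex $t_i\geq0$, $\sum_it_i=1$, with measure $dt=dt_2\cdots dt_j$, define
\begin{equation}
w_t=\sum_it_iw_i\,,\qquad \xi_t=\sum_it_i\xi_i\,,\qquad \zeta_i=\xi_i-\xi_1\,.
\end{equation}
The denominator $c$ is affine in $(w,\xi)$, so Feynman's formula gives
\begin{equation}
\prod_i\frac{1}{c(w_i,\xi_i)}=(j-1)!\int\frac{dt}{c(w_t,\xi_t)^j}\,.
\end{equation}
The numerators are odd, so their product equals $(\eta\cdot\xi_t)(\eta\cdot\zeta_2)\cdots(\eta\cdot\zeta_j)$. Moreover, $j-1$ derivatives of $1/c$ with respect to $w$ produce $(j-1)!\,\eta_{\alpha_2}\cdots\eta_{\alpha_j}/c^j$. Together these facts express the product through a single kernel,
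\begin{equation}
B_1\cdots B_j=\int dt\;\frac{\partial^{j-1}B}{\partial w^{\alpha_2}\cdots\partial w^{\alpha_j}}(w_t,\xi_t)\;\zeta_2^{\alpha_2}\cdots\zeta_j^{\alpha_j}\,.
\end{equation}
We can now integrate with Eq.~\eqref{repro}. For any polynomial $F$ in $x$, $w_i$ and $\xi_i$ the result is
\begin{equation}
\oint B_1\cdots B_j\,F=\cS F\,,\qquad
\cS F=\int dt\;\xi_t^0\cdots\xi_t^n\,(\zeta_2\cdot\partial_x)\cdots(\zeta_j\cdot\partial_x)F\,\Big|_{x=w_t}\,. \label{S}
\end{equation}
For $j=1$ there is no integral and no derivative. In general only monomials in $t$ have to be integrated, using $\int dt\,\prod_it_i^{l_i}=\prod_il_i!\,/\,(j-1+\sum_il_i)!$.

\section{Yukawa couplings in closed form and a toy example}\label{sec:yuk}

\subsection{Integrating out a projective factor}

Consider data $(\cE_i,T)$ as in Eq.~\eqref{triple}. For elements $\phi_i$ of $\cE_i'$ we define
\begin{equation}
T'(\phi_1\otimes\phi_2\otimes\phi_3)=\oint_{\PP^n}T(\iota\phi_1\otimes\iota\phi_2\otimes\iota\phi_3)\,.
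\end{equation}
Stokes' theorem gives $T'\circ\delta'=0$. Since $\iota$ is an isomorphism on cohomology, Fubini's theorem shows that $(\cE_i',T')$ on $Y$ has the same fields and the same couplings as $(\cE_i,T)$ on $\cA$.

It remains to evaluate $T'$. Let $J\subset\{1,2,3\}$ label the elements of the form $\phi_i=\omega_ie_i$, and set $g_i=U_ie_i$ for these, using separate variables $(w_i,\xi_i)$. For the others set $g_i=\phi_i=f_ie_i$. If $J$ is empty, $T'$ vanishes. Otherwise we insert Eq.~\eqref{iota} and apply Eq.~\eqref{S} to the kernels labelled by $J$. This gives
\begin{equation}
\boxed{\;T'(\phi_1\otimes\phi_2\otimes\phi_3)=(-1)^\varepsilon\Big(\prod_{i\in J}\omega_i\Big)\big[\,\cS\,T(g_1\otimes g_2\otimes g_3)\,\big]\;} \label{master}
\end{equation}
where the bracket extracts the ordered product of the monomials $\xi_i^0\cdots\xi_i^n$, and
\begin{equation}
\varepsilon=\sum_{i\in J}\Big((n+1)|e_i|+n\sum_{j<i}|e_j|\Big)\,.
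\end{equation}
This sign has two sources. Moving $\xi_i^0\cdots\xi_i^n$ in front of the basis vectors contributes $(n+1)\sum_{j\leq i}|e_j|$, since $n(n+1)$ is even. Moving $B_i$ past the preceding $g_j$ contributes $\sum_{j<i}|e_j|$.

The new data are again polynomial, so the step can be repeated. After $m$ steps the ambient space is a point. The complexes have become finite-dimensional spaces of ambient cohomology, with a differential given by Eq.~\eqref{deltaprime}. Their cohomology in degree one consists of the matter fields, and the final $T'$ is the Yukawa coupling $\Lambda$. No assumption has been made about the types, the co-dimension or the complex structure. In particular, the result holds on loci where the spectrum jumps.

\subsection{A single formula for all factors}

For line bundle models the $m$ steps can often be taken at once. An ambient cohomology class is a sum of terms $f\omega\,\theta_S$. Here $\omega$ is a functional for a set $I$ of projective factors, and $f$ is a polynomial on the remaining ones. We call a term {\it regular} if, for each $r\in I$, at most $n_r$ of the polynomials $p_a$ with $a\in S$ depend on the factor $r$. To such a term we assign
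\begin{equation}
\psi=\omega\Big[\,f\prod_{r\in I}B_r\prod_{a\in S}(\theta_a-\Xi_a)\Big]\,. \label{regrep}
\end{equation}
Here $B_r$ is the kernel of the factor $r$. The quantities $\Xi_a$ and $\gamma$ and the bracket are defined as before, with $x$ standing for all coordinates of the factors in $I$.

When $D+\gamma$ acts on $B_r$, it leaves at most $n_r$ variables $\xi_r$, and the bracket vanishes. On the remaining factors we have $(D+\gamma)(\theta_a-\Xi_a)=p_a(w)$, which is the action of $d_1$. A sum of regular terms in the kernel of $d_1$ therefore gives a closed form $\psi$, whose component with most $\theta$'s is harmonic. Terms with $|S|\leq1$ are always regular. Hence all fields of types 1 and 2, and in particular all fields on hypersurfaces, are sums of such forms.

Now multiply three terms~\eqref{regrep}. Using $(\theta-\Xi_1)(\theta-\Xi_i)=(\theta-\Xi_1)(\Xi_1-\Xi_i)$, the coefficient of $\theta_a$ is, up to sign,
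\begin{equation}
Z_a=\left\{\begin{array}{ll}
0&\mbox{if $a$ lies in none of the $S_i$,}\\
1&\mbox{if $a$ lies in exactly one,}\\
\Xi_{j,a}-\Xi_{i,a}&\mbox{if $a$ lies in $S_i$ and $S_j$ only, with $i<j$,}\\
(\Xi_{2,a}-\Xi_{1,a})(\Xi_{3,a}-\Xi_{1,a})&\mbox{if $a$ lies in all three.}
\end{array}\right.
\end{equation}
Applying Eq.~\eqref{S} in each factor, we arrive at
\begin{equation}
\boxed{\;\Lambda=\pm\,\omega_1\omega_2\omega_3\big[\,\cS_1\cdots\cS_m\,(f_1f_2f_3\,Z_1\cdots Z_k)\,\big]\;} \label{oneline}
\end{equation}
The operator $\cS_r$ involves the fields with $r\in I_i$, and it is zero if there are none. The sign results from re-ordering the odd symbols and depends only on the sets $I_i$ and $S_i$.

If every factor and every $\theta_a$ belongs to exactly one field, we obtain $\Lambda=\pm\,\omega_1\omega_2\omega_3(f_1f_2f_3)$. With the factorials in Eq.~\eqref{harm}, this is the rule of Refs.~\cite{BBCL,BBL}.

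Next, suppose that fields 1 and 2 share one factor $\PP^n$ and the variables $\theta_1,\dots,\theta_n$, and that nothing else is shared. Because of the prefactor in Eq.~\eqref{S} we may set $\xi_t=0$, that is,
\begin{equation}
\xi_1=-t_2\,\zeta\,,\qquad \xi_2=t_1\,\zeta\,,\qquad \zeta=\xi_2-\xi_1\,. \label{two}
\end{equation}
The operator $\zeta\cdot\partial_x$ annihilates $Z_a$, since $\partial_\alpha\nabla_\beta p$ is symmetric. At $x=w_t$ the two segments join up and $Z_a=\zeta\cdot\nabla p_a(w_1,w_2)$. With $f=f_1f_2f_3$, the coupling is the determinant
\begin{equation}
\Lambda=\pm\,\omega_1\omega_2\omega_3\,\det\big(\nabla f,\nabla p_1,\dots,\nabla p_n\big)(w_1,w_2)\,.
\end{equation}

\subsection{An example with three fields of type 2}

On the tetra-quadric, the hypersurface of degree $(2,2,2,2)$ in $(\PP^1)^4$, take
\begin{equation}
K_1=\cO_X(-4,2,2,0)\,,\qquad K_2=\cO_X(2,-4,2,0)\,,\qquad K_3=\cO_X(2,2,-4,0)\,.
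\end{equation}
Each $K_i$ has five fields of type 2, with $I_i=\{i,4\}$ and $f_i=1$. The functional $\omega_i$ has degree four in the factor $i$ and degree zero in the fourth factor.

The operators $\cS_1$, $\cS_2$, $\cS_3$ set $x_r=w_r$ and remove all terms of the $\Xi_i$ which involve the first three factors. In the fourth factor $w_i=0$, so that $\Xi_i=\frac12\xi_i\cdot\partial p$ and $Z=\frac14(\zeta_2\cdot\partial p)(\zeta_3\cdot\partial p)$. The simplex has volume $\frac12$, and we find
\begin{equation}
\Lambda=\pm\tfrac18\,\omega_1\omega_2\omega_3\big(\epsilon^{\alpha\alpha'}\epsilon^{\beta\beta'}\,\partial_\beta\partial_{\alpha'}p\;\partial_\alpha\partial_{\beta'}p\big)=\pm\tfrac14\,\omega_1\omega_2\omega_3(P_1^2-4P_0P_2)\,,
\end{equation}
where $p=P_0+P_1z_4+P_2z_4^2$. Up to normalisation, the $125$ couplings are the coefficients of the discriminant of $p$.

This has a geometric explanation. Generically $X$ is a double cover of $(\PP^1)^3$, with $y^2=\frac14(P_1^2-4P_0P_2)$ for $y=P_2z_4+\frac12P_1$. The fields are odd under $y\to-y$, and their product involves $y^3=y\cdot y^2$.

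\section{Couplings of higher order}\label{sec:higher}

\subsection{A vanishing theorem for all types}\label{sec:van}

In a line bundle model the adjoint $E_8$ bundle is a sum of line bundles, labelled by their $U(1)$ charges. The corresponding sum $\cC$ of complexes~\eqref{koszul} carries a Lie bracket $[\,\cdot\,,\cdot\,]$ and a pairing $(\psi,\psi')=\oint T\,\tr(\psi\psi')$. We denote its part of degree $q$ by $\cC^q$.

At fixed complex structure, the perturbative superpotential follows from the holomorphic Chern-Simons functional by eliminating the massive modes at tree level~\cite{Witten,Laz}. We can do this directly in $\cC$. Choose closed lifts $\psi_i$ for a basis of fields $C^i$ adapted to the filtration by type. Choose also a linear map $G:\cC^2\to\cC^1$ which assigns a primitive to each exact element, so that $DGD=D$. With $\psi_0=\sum_iC^i\psi_i$, define the formal power series
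\begin{equation}
\psi=\psi_0-\tfrac12G[\psi,\psi]\,,\qquad W=\tfrac12(\psi,D\psi)+\tfrac16(\psi,[\psi,\psi])\,. \label{W}
\end{equation}
Appendix~\ref{app} shows that, for any such choice, $W$ equals the superpotential on $X$ up to the constant in Eq.~\eqref{Lambda} and a redefinition $C\to C+O(C^2)$.

For a line bundle $K$, let $\ell(K)$ be the largest $r\geq1$ for which the Koszul differential $d_r$ from total degree one to total degree two is non-zero. If there is none, set $\ell(K)=0$. For a hypersurface, $\ell(K)=1$ if the map $p:H^2(\cA,\cN^*\otimes\cK)\to H^2(\cA,\cK)$ is non-zero, and $\ell(K)=0$ otherwise.

Now consider a coupling of $N$ fields with types $\tau_i$. A {\it channel} is a summand of the adjoint bundle which carries the total charge of between $2$ and $N-2$ of these fields. Let $\ell$ be the maximum of $\ell(K)$ over the channels, with $\ell=0$ if there are none. We claim that there is one choice of fields for which all couplings have the following two properties.
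\begin{enumerate}
\item[1)] The coupling vanishes if
\begin{equation}
\sum_{i=1}^N(\tau_i-1)+(N-3)\,\ell<k\,. \label{van}
\end{equation}
\item[2)] Suppose that $\ell=0$, and expand the ambient cohomology data of each field in the monomials $\theta_S$. The contribution of $\theta_{S_1},\dots,\theta_{S_N}$ is a homogeneous polynomial of degree $m_a-1$ in the coefficients of $p_a$, where $m_a$ is the number of sets $S_i$ containing $a$. In particular, it vanishes if some $m_a$ is zero.
\end{enumerate}

To prove this, let $F_j\subset\cC(K)$ consist of the elements with at most $j$ variables $\theta$. The $m$-fold composition of the maps $\iota$ gives a harmonic form plus terms with fewer $\theta$'s. It is therefore an isomorphism on the cohomology of each $F_j$, and we use it to choose $\psi_i\in F_{\tau_i-1}$.

We first show that an exact element $y\in F_j$ of degree two has a primitive in $F_{j+\ell(K)}$. Choose a primitive $\chi\in F_l$ with $l$ minimal, and assume $l-j>\ell(K)$. Since $D\chi\in F_j$, the leading term of $\chi$ survives to page $l-j$ of the spectral sequence. From this page on, all differentials vanish in degree one. Hence there is a closed element with the same leading term. Subtracting it gives a primitive in $F_{l-1}$, a contradiction.

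By choosing complements successively in $F_0\subset F_1\subset\dots$, we obtain a projector onto the exact elements which preserves each $F_j$. Let $G$ be this projector, followed by a choice of primitives as above for a basis adapted to the $F_j$. Then
\begin{equation}
G\,F_j\subset F_{j+\ell(K)}\,,\qquad DG\,F_j\subset F_j\,. \label{Gfilt}
\end{equation}

If $\ell(K)=0$ we make a more specific choice. Let $h=\db^\dagger\Delta^{-1}$ for the Fubini-Study metrics. The leading component $y_j$ of an exact $y\in F_j$ is now $\db$-exact, so $y-Dhy_j$ is exact and lies in $F_{j-1}$. Repeating this step shows that
\begin{equation}
G=h\sum_{i\geq0}(-\delta h)^i \label{Gpoly}
\end{equation}
provides a primitive. This is the homological perturbation series used in Refs.~\cite{CRT,CR}. It terminates, satisfies Eq.~\eqref{Gfilt} and is polynomial in the $p_a$.

Set $\psi'=\psi-\psi_0$. Since $\psi_0$ is closed, we have
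\begin{equation}
W=\tfrac16(\psi,[\psi,\psi])-\tfrac14(\psi',DG[\psi,\psi])\,.
\end{equation}
A term of order $j$ in $\psi$ contains $j-1$ maps $G$. A term of order $N$ in $W$ therefore contains $N-3$ maps $G$ and at most one further map $DG$, and each of these acts in a channel. By Eq.~\eqref{Gfilt}, the number of $\theta$'s in the integrand is bounded by the left-hand side of Eq.~\eqref{van}. The pairing requires $k$ of them, which proves 1).

For 2), fix $a$ and give degree one to both $\theta_a$ and the coefficients of $p_a$. The maps $D$ and $\iota$, the map~\eqref{Gpoly} and the Lie bracket are polynomial in the $p_a$ and preserve this degree. The inputs have total degree $m_a$, and the pairing removes one $\theta_a$. This leaves degree $m_a-1$ in $p_a$, as claimed.

For $N=3$, statement 1) is the theorem of Ref.~\cite{BBL}, and 2) refines a counting argument of Ref.~\cite{CRT}. For a hypersurface with $H^2(\cA,{\rm End}\,V)=0$, all bundle moduli have type 1 and $\ell=0$. In this case 1) gives the corollary on hypersurfaces in Ref.~\cite{Gray}.

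The proof also bears on the question, raised in Refs.~\cite{BBCL,Gray}, of whether such zeros follow from a symmetry. A common phase rotation of $\theta_a$ and $p_a$ preserves $D$ and rotates $W$. It acts as an R-symmetry with $p_a$ as a spurion. For $\ell=0$, the couplings excluded by 2) are those which would need a negative power of $p_a$.

\subsection{An example with vanishing couplings at all orders}

Consider the Cicy in $(\PP^1)^6$ whose defining polynomials have degrees $(1,1,1,1,0,0)$, $(0,0,1,1,1,1)$ and $(1,1,0,0,1,1)$. Take an $SU(5)$ model with $L_1=\cO_X(-1,-1,1,1,0,0)$.

For both $L_1$ and $L_1^*$, the only ambient cohomologies are a one-dimensional $H^2$ multiplying $\theta_1$ and a one-dimensional $H^4$ multiplying $\theta_2\theta_3$. No differential can connect them. There is thus one ${\bf 10}$ and one $\overline{\bf 10}$, both of type 2. For $\cO_X$ only $1$ and $\theta_1\theta_2\theta_3$ contribute, in degrees zero and three. The channels of $({\bf 10}\,\overline{\bf 10})^j$ are among $\cO_X$, $L_1$ and $L_1^*$, so $\ell=0$. Since $m_2=0$, these couplings vanish for every $j$, although they are gauge invariant.

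\subsection{An example with a quartic coupling}

The term involving $\ell$ in Eq.~\eqref{van} cannot be dropped. To see this, consider the $SO(10)$ model on the tetra-quadric with
\begin{equation}
L_1=L_3^*=\cO_X(-1,-1,1,1)\,,\qquad L_2=L_4^*=\cO_X(1,-1,-1,1)\,.
\end{equation}
The slopes vanish for equal K\"ahler parameters, and $c_2(V)=(8,8,8,8)$ is below $c_2(TX)=(24,24,24,24)$. With indices modulo four, each $L_b\otimes L_{b+1}^*$ has three bundle moduli of type 1. They are represented by
\begin{equation}
\nu_b=f_{b+2}\,\Theta_b\,,
\end{equation}
where $f_r$ is a quadratic polynomial on the factor $r$. In a basis of quadratic monomials, let $f_{r,i}$ and $p_{ijkl}$ be the coefficients of $f_r$ and $p$, and define two $9\times9$ matrices by
\begin{equation}
M_{(ij),(kl)}=M'_{(jk),(li)}=p_{ijkl}\,.
\end{equation}
Up to transposition, these are the maps $d_1$ for the channels $L_b\otimes L_{b+2}^*$. We assume that they are invertible. The channels then have no cohomology on $X$, and $\ell=1$. All bundle moduli have type 1, so their cubic couplings vanish and their quartic couplings are unaffected by redefinitions.

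The products $\nu_b\nu_{b+1}$ are exact. With the trace in the fundamental representation of $SU(4)$, Eq.~\eqref{W} gives
\begin{equation}
W_4=-\frac12\sum_{b=1}^4\oint T\big(\nu_{b+2}\,\nu_{b+3}\,G(\nu_b\nu_{b+1})\big)\,.
\end{equation}
Only the $\theta$-component of $G(\nu_1\nu_2)$ contributes to the first term. Its class is given by the functional $\omega$ on the first two factors with $\omega(p)=f_3f_4$. By Eq.~\eqref{repro} the integral is $\omega(f_1f_2)$. The other terms follow by cyclic permutation, and each step reverses the sign of $\Theta_1\Theta_2\Theta_3\Theta_4$. Altogether,
\begin{equation}
W_4=\Big((M'^{-1})^{(li),(jk)}-(M^{-1})^{(kl),(ij)}\Big)\,f_{1,i}\,f_{2,j}\,f_{3,k}\,f_{4,l}\,. \label{W4}
\end{equation}
The determinants of $M$ and $M'$ are irreducible polynomials in $p_{ijkl}$. They are not proportional, since for $p_{ijkl}=\delta_{il}\delta_{jk}$ the matrix $M$ is invertible while $M'$ has rank one. Hence $W_4$ is generically non-zero, and it has poles on the two loci where the cohomology of a channel jumps. Four fields of type 1 can therefore couple, and in this example the two sides of Eq.~\eqref{van} are equal.

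\section{Couplings in a quasi-realistic model on the tetra-quadric}\label{sec:sm}

We now turn to the standard model studied in Section 5 of Ref.~\cite{BBCL}. Of its five line bundles we need
\begin{equation}
L_2=\cO_X(-1,-3,2,2)\,,\qquad L_4=\cO_X(1,1,-1,-1)\,,\qquad L_5=\cO_X(1,1,0,-2)\,.
\end{equation}

\subsection{Singlet-Higgs-lepton coupling}

This coupling involves
\begin{equation}
\begin{aligned}
K_1&=L_2\otimes L_4^*=\cO_X(-2,-4,3,3)\,,\\
K_2&=L_4\otimes L_5=\cO_X(2,2,-1,-3)\,,\\
K_3&=L_2^*\otimes L_5^*=\cO_X(0,2,-2,0)\,.
\end{aligned}
\end{equation}
The types are $(2,2,1)$, with $I_1=\{1,2\}$, $I_2=\{3,4\}$ and $I_3=\{3\}$. Ref.~\cite{BBCL} evaluated it on a five-dimensional sub-locus of the moduli space. We denote the coordinates of the four factors by $x,y,u,v$. The harmonic forms are specified by three polynomials: $\tilde Q(\bar x,\bar y;u,v)=u_\alpha\tilde Q_\alpha$ of degree $(2,4,1,1)$ for the singlet, $\tilde R(\bar u,\bar v)$ of degree $(1,3)$ for the lepton, and $\tilde S(y)$ of degree two for the Higgs. The singlet obeys the kernel condition $p(\partial_{\bar x},\partial_{\bar y},u,v)\,\tilde Q=0$.

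In Eq.~\eqref{oneline} we have $Z=\Xi_2-\Xi_1$. Only the third factor is shared, so only the term $\frac12\xi_2\cdot(\partial_up(u)+\partial_up(w_2))$ survives. The Higgs functional has degree zero, so $w_3=0$. As in Eq.~\eqref{two} we set $\xi_2=-t\zeta$, and $w_t=(1-t)w_2$. The derivative $\zeta\cdot\partial_u$ must act on $\tilde Q$, and the remaining integral is $\int_0^1dt\,t(2-t)/2=1/3$. By Eq.~\eqref{harm}, converting the polynomials to functionals gives a factor $1/(3!\,5!\,2!\,4!)$. Therefore, for every smooth tetra-quadric,
\begin{equation}
\lambda=\pm\frac{i\pi^3}{12960}\;\tilde R(\partial_u,\partial_v)\;\epsilon_{\alpha\beta}\,\tilde Q_\alpha(\partial_x,\partial_y;v)\left(\tilde S\,\frac{\partial p}{\partial u_\beta}\right). \label{singlet}
\end{equation}

For the $\mathbb{Z}_2\times\mathbb{Z}_2$ quotient we adopt the parameters of Sections 4.4 and 5.3 of Ref.~\cite{BBCL}. These are $C_1,\dots,C_{21}$ for $p$, $a_0,\dots,a_{14}$ for $\tilde Q$ and $b_0,b_1$ for $\tilde R$, with $\tilde S=y_0y_1$. Including a factor $1/4$ for the quotient, Eq.~\eqref{singlet} becomes $\lambda=\pm\frac{i\pi^3}{6480}(b_0\lambda_0+b_1\lambda_1)$, where
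\begin{align}
\lambda_0={}&-36(C_{17}a_2+C_{21}a_3+C_8a_6+C_{12}a_7)+12(C_{15}a_4+C_{14}a_5-C_3a_{14})\nonumber\\
&+9(C_6a_{12}+C_5a_{13})\,,\\
\lambda_1={}&6(C_{19}-2C_{18})a_2+6(C_{19}-2C_{20})a_3+6(C_{10}-2C_9)a_6+6(C_{10}-2C_{11})a_7\nonumber\\
&+4(C_{14}-2C_{13})a_4+4(C_{15}-2C_{16})a_5+2(C_1-2C_2)a_{14}\nonumber\\
&+3(C_5-2C_4)a_{12}+3(C_6-2C_7)a_{13}\,.
\end{align}
This holds on the full twenty-dimensional moduli space. The sub-locus of Ref.~\cite{BBCL} is
\begin{equation}
\begin{gathered}
C_1=c_1\,,\qquad C_5=C_6=C_{13}=C_{16}=c_2\,,\qquad C_{12}=C_{18}=c_3\,,\\
C_3=C_{19}=-C_2=-C_{10}=c_4\,,\qquad C_8=C_{20}=c_5\,,\qquad C_9=C_{11}=C_{17}=C_{21}=c_6\,,
\end{gathered}
\end{equation}
with the other $C_i$ zero. There our result reproduces all $21$ terms which that paper found by direct integration, including the normalisation up to the overall sign.

\subsection{Higher-order couplings of the Higgs}

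The Higgs doublets $H,\bar H$ and the multiplets from $L_5$ have type 1, while those from $L_2$ have type 2. None of them is subject to a kernel or co-kernel condition. Consider the operators $(H\bar H)^j$ and $\bar HQu\,(H\bar H)^j$, where one quark comes from $L_2$ and the other from $L_5$. Their channels are among $\cO_X$, $L_2$, $L_5$, $L_2\otimes L_5$ and the duals. Of these, only $L_2^*$ has $H^2(\cA,\cK)\neq0$, and in that case $\cN^*\otimes\cK=\cO_\cA(-1,1,-4,-4)$ has no cohomology. Hence $\ell=0$.

For the fields chosen in Section~\ref{sec:van}, it follows that all couplings $(H\bar H)^j$ vanish. It also follows that all couplings $\bar HQu\,(H\bar H)^j$ are independent of the complex structure. For $j=0$ this independence was found in Ref.~\cite{BBCL}.

\section{Conclusions}\label{sec:con}

We have solved the co-boundary equations for bundle-valued forms of any type and integrated their products in closed form. Holomorphic Yukawa couplings follow from Eqs.~\eqref{deltaprime} and \eqref{master}, applied once for each projective factor, or from Eq.~\eqref{oneline} for regular fields. Beyond cubic order we have proved the vanishing condition~\eqref{van} for all types. When the Koszul differentials from degree one to degree two vanish in all channels, the couplings are polynomials of known degree in the defining equations. Otherwise they can have poles, as Eq.~\eqref{W4} shows.

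These results have limits. Identifying the massless fields still requires the kernel of a finite matrix. For non-Abelian bundles, the resolutions and the map $T$ must be found before Eq.~\eqref{master} can be used. We have no general closed formula beyond cubic order, and the vanishing of an individual higher-order coupling refers to a choice of fields. Finally, we have not considered the matter field K\"ahler metric or non-perturbative corrections. The forms~\eqref{iota} are smooth and explicit, so they can serve as reference forms in numerical calculations of that metric.

\appendix
\section{Independence of the choice of propagator}\label{app}

In this appendix we show that Eq.~\eqref{W} gives the superpotential on $X$ up to a field redefinition. The argument is of a standard kind in deformation theory. We include it because $G$ is arbitrary and because $\rho$ preserves the pairing only on cohomology. All expressions are formal power series in the $C^i$. We write $\cJ$ for the ideal generated by the derivatives $\partial_iW$, and $W_X$ for the Chern-Simons functional on $X$, normalised to match Eq.~\eqref{Lambda}.

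First, consider the field strength
\begin{equation}
{\cal F}=D\psi+\tfrac12[\psi,\psi]=\tfrac12(1-DG)[\psi,\psi]\,.
\end{equation}
It lies in the kernel of $DG$, which is a projector onto the exact elements. Split this kernel into its closed elements, which form a copy of the second cohomology, and a complement. On the complement $D$ has a left inverse $G'$. If $\kappa$ is the closed component of ${\cal F}$, the Bianchi identity gives ${\cal F}=\kappa-G'[\psi,{\cal F}]$. Iterating shows that ${\cal F}$ is linear in the components of $\kappa$. The same is then true of $\partial_iW=(\partial_i\psi,{\cal F})$. At $C=0$ the matrix relating $\partial_iW$ to $\kappa$ is the Serre pairing, which is invertible. Hence ${\cal F}$ vanishes modulo $\cJ$.

Secondly, the two sides of Eq.~\eqref{residue} are linear functionals on the degree three part of $\cC(\cO_X)$ which agree on closed elements. Their difference therefore has the form $u\circ D$, for some linear functional $u$. Applying $D$ to the Chern-Simons integrand gives $\frac12\tr\,{\cal F}^2$. It follows that $W_X(\rho\psi)=W$ modulo $\cJ^2$.

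Thirdly, let $h_X=\db^\dagger\Delta^{-1}$ on $X$, for any choice of metrics. Order by order, we can gauge transform $\rho\psi$ to a field $\beta$ with $\db^\dagger\beta=0$. This leaves $W_X$ unchanged, and the field strength ${\cal F}_\beta$ still vanishes modulo $\cJ$. The harmonic part $\beta_0$ of $\beta$ has coefficients $\tilde C=C+O(C^2)$. The Hodge decomposition reads
\begin{equation}
\beta=\beta_0-\tfrac12h_X[\beta,\beta]+h_X{\cal F}_\beta\,.
\end{equation}
The usual tree-level superpotential is $\tilde W(\tilde C)=W_X(\alpha)$, where $\alpha=\beta_0-\frac12h_X[\alpha,\alpha]$. Subtracting the two equations and iterating shows that $\alpha-\beta$ vanishes modulo $\cJ$. The first variation of $W_X$ at $\beta$ is ${\cal F}_\beta$, so $W_X(\alpha)=W_X(\beta)$ modulo $\cJ^2$. Combining the three steps, there are power series $c^{ij}$ with
\begin{equation}
\tilde W(\tilde C(C))=W+c^{ij}\,\partial_iW\,\partial_jW\,.
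\end{equation}

Finally, the last term can be removed as in Tougeron's implicit function theorem~\cite{Tou}. For a matrix $\epsilon$ of power series, Taylor's formula gives
\begin{equation}
W(C+\epsilon\,\partial W)=W+\partial W^T(\epsilon+\epsilon^TH\epsilon)\,\partial W\,,\qquad H=\int_0^1dt\,(1-t)\,\partial^2W(C+t\epsilon\,\partial W)\,.
\end{equation}
Since $W$ starts at cubic order, $H$ has no constant term. The equation $\epsilon=c-\epsilon^TH\epsilon$ can therefore be solved by iteration. For this solution $\tilde W(\tilde C(C))=W(C+\epsilon\,\partial W)$. Both substitutions have the form $C\to C+O(C^2)$, which completes the proof.

\end{document}
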